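\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\AD}{\mathcal{A}(\mathcal{R})}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\f}[1]{\mathsf{#1}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\SAST}{\texttt{SAST}}
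\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\DExp}{\textrm{2-Exp}}
\newcommand{\Fin}{\mathrm{Fin}}
\DeclareMathOperator{\edl}{edl}
\DeclareMathOperator{\edh}{edh}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Proc}{Proc}
\DeclareMathOperator{\Sum}{Sum}

\title{Dependency Pairs for Expected Complexity of Probabilistic Term Rewriting beyond Innermost Evaluation\\ and Multilinear Interpretations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kassing, Spitzer, and Giesl developed a dependency pair framework that bounds the expected runtime of probabilistic term rewrite systems (PTRSs). It is restricted to innermost rewriting, to basic start terms, and to multilinear polynomial interpretations. We remove all three restrictions, without any assumption on the PTRS. Our reduction pair processor compares the left-hand side of a rule with $L^q$ norms of its right-hand side. It admits polynomials of any degree under a H\"older condition on their monomials. This condition is optimal: every monomial that violates it makes the processor unsound. With general interpretations, the framework is complete and yields the exact expected complexity of every PTRS, for innermost and full rewriting and for basic and arbitrary start terms.
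\end{abstract}

\section{Introduction}

A \emph{probabilistic term rewrite system} (PTRS) \cite{BG05,ADY20} chooses its redexes and rules non-deterministically, and the result of each step at random. It is \emph{strongly almost-surely terminating} (\SAST) if each start term has a finite bound on the expected lengths of its reductions. The \emph{expected complexity} describes how this bound grows with the size of the start term.

For ordinary rewriting, modular proofs of termination and complexity rest on \emph{dependency pairs} \cite{AG00,NEG13,AM16}. Kassing, Spitzer, and Giesl \cite{KSG25} carried this approach over to expected complexity, using \emph{annotated dependency pairs} (ADPs). Their main result is that every solved proof tree of their framework bounds the expected complexity of \emph{innermost} rewriting from \emph{basic} terms. The bounds come from \emph{multilinear} polynomial interpretations. They leave open how to treat full rewriting, arbitrary start terms, and further orderings directly.

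These questions are connected. Under full rewriting, a function can copy an unevaluated argument, and the number of copies can depend on the size of that same argument. Its cost then contains the product of the size and the cost of one random term. The expectations of the two factors do not bound the expectation of this product, but their $L^2$ norms do. We therefore interpret terms by vectors and measure each coordinate in its own $L^q$ norm.

\medskip\noindent\textbf{Related Work:}
The closest work is \cite{KSG25}. From it we take ADP problems, proof trees, and the ideas behind the dependency graph and knowledge propagation processors, which build on \cite{NEG13}. ADPs originate in \cite{KDG24}. They were extended to full rewriting in \cite{KG24,KG24b}, but only for almost-sure termination and with restrictions on duplication. Innermost complexity bounds can be transferred to full rewriting by the criteria of \cite{KG25}, which exclude overlapping rules and the duplication of redexes. Arbitrary start terms can be reduced to basic ones by a transformation \cite{Fuhs19,KG25}.

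Avanzini, Dal Lago, and Yamada \cite{ADY20} apply multilinear polynomial and matrix interpretations directly to a PTRS. The interpretations of Def.~\ref{def:norm} are a variant of their barycentric algebras, with coordinatewise power means as barycenters. They also show that the interpretation method in its most general form is complete for \SAST. Our completeness proof uses their observation that the expected derivation height is a ranking function.

In ordinary rewriting, separate coordinates for cost and size appear in tuple interpretations \cite{KV21}, and matrix interpretations with several distinguished coordinates appear in \cite{CGP10}. For probabilistic programs, higher moments of the runtime are studied in \cite{KUH19,WHR21}, and \cite{MHG21} combines expected with worst-case size bounds.

\medskip\noindent\textbf{Main Results of the Paper:}
\begin{itemize}
\item We give an ADP framework with an exact chain criterion for all PTRSs, for innermost and full rewriting, and for basic and arbitrary start terms (Thm.~\ref{thm:chain}, Cor.~\ref{cor:sound}).
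\item Its reduction pair processor handles duplication and polynomials of any degree (Thm.~\ref{thm:rp} and~\ref{thm:holder}). The condition on these polynomials cannot be relaxed (Thm.~\ref{thm:opt}). For the multilinear interpretations of \cite{KSG25}, the doubly exponential bound improves to $2^{O(n)}$.
\item The framework is complete. Multilinear power series suffice for innermost rewriting with non-overlapping PTRSs, but not in general (Thm.~\ref{thm:complete} and~\ref{thm:barrier}).
\item Interpretations of dimension at most three give tight bounds that are provably out of reach for \cite{KSG25} or \cite{ADY20} (Prop.~\ref{prop:compare}).
\end{itemize}

\noindent\textbf{Structure:}
Sect.~\ref{sec:prelim} fixes the notation. Sect.~\ref{sec:adp} sets up the framework, Sect.~\ref{sec:proc} presents its processors, and Sect.~\ref{sec:power} determines their power. The proofs are in App.~\ref{app}.

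\section{Preliminaries}\label{sec:prelim}

\subsection{Term Rewriting}

We consider terms over a finite signature $\Sigma$ and countably many variables. The size of $t$ is $|t|$, its subterm at position $\pi$ is $t|_\pi$, and $t[u]_\pi$ replaces this subterm by $u$. A context $C$ has exactly one hole $\square$.

We use the complexities $\Pol_0\sqsubset\Pol_1\sqsubset\dots\sqsubset\Exp\sqsubset\DExp\sqsubset\Fin\sqsubset\omega$ of \cite{KSG25}, and $\oplus$ denotes their maximum. For $g:\IN\to[0,\infty]$, let $\iota(g)=\omega$ if $g$ takes the value $\infty$. Otherwise, $\iota(g)$ is the least complexity that applies to $g$. Here $\Pol_a$ means $O(n^a)$, $\Exp$ means $2^{n^{O(1)}}$, $\DExp$ means $2^{2^{n^{O(1)}}}$, and $\Fin$ always applies. We have $\iota(g+h)=\iota(g)\oplus\iota(h)$, and positive constant factors do not change $\iota$. Throughout, $0\cdot\infty=0$ and $1/\infty=0$.

\subsection{Probabilistic Rewriting}

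A finite multi-distribution $\{p_1:a_1,\dots,p_k:a_k\}$ has positive weights $p_j$ with sum $1$. We abbreviate it by $\{p_j:a_j\}_j$. A PTRS $\R$ is a finite set of rules $\ell\to\{p_j:r_j\}_j$, where $\ell$ is not a variable and contains all variables of the $r_j$. We write $\ell\to r$ for $\ell\to\{1:r\}$. If $s|_\pi=\ell\sigma$, then $s\to\{p_j:s[r_j\sigma]_\pi\}_j$ is a rewrite step. It is \emph{innermost} if all proper subterms of $\ell\sigma$ are normal forms. $\R$ is \emph{non-duplicating} if no variable occurs more often in some $r_j$ than in the corresponding $\ell$.

The roots of left-hand sides form the set $\D$ of \emph{defined symbols}, and $\CC=\Sigma\setminus\D$ contains the \emph{constructors}. A term is \emph{basic} if it has a defined symbol at the root and nowhere else.

A \emph{mode} consists of a strategy and a set $\B$ of start terms. The strategy is \emph{innermost} or \emph{full}, where the latter allows all steps. The set $\B$ consists of all basic terms or of all terms. From now on, $\R$ and one of the four modes are fixed, and ``step'' means a step allowed by the strategy.

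A \emph{rewrite sequence tree} (RST) $\T$ has nodes $v$ labeled by $(p_v:t_v)$, with probability $1$ at the root. If an inner node $v$ has the children $w_j$, then $t_v\to\{p_{w_j}/p_v:t_{w_j}\}_j$ is a step. The \emph{expected derivation length} $\edl(\T)$ is the sum of $p_v$ over all inner nodes. The \emph{expected derivation height} $\edh_\R(t)$ is the supremum of $\edl(\T)$ over all RSTs with root $t$. The \emph{expected complexity} of $\R$ is
\[
\iota_\R=\iota\bigl(n\mapsto\sup\{\edh_\R(t)\mid t\in\B,\ |t|\le n\}\bigr),
\]
and $\R$ is \SAST{} if $\iota_\R\sqsubseteq\Fin$.

\begin{example}[Leading Examples]\label{ex:lead}
The PTRS $\R_1$ squares a random number:
\begin{align*}
\f{start}(x)&\to\f{sq}(\f{geo}(x)) & \f{geo}(x)&\to\{\tfrac12:\f{geo}(\f s(x)),\ \tfrac12:x\}\\
\f{sq}(x)&\to\f{mul}(x,x)\\
\f{mul}(\f 0,y)&\to\f 0 & \f{mul}(\f s(x),y)&\to\f{add}(y,\f{mul}(x,y))\\
\f{add}(\f 0,y)&\to y & \f{add}(\f s(x),y)&\to\f s(\f{add}(x,y))
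\end{align*}
Full rewriting can copy the unevaluated call of $\f{geo}$ a random and unbounded number of times.

For $k\ge1$ and $0<p<1$, the PTRS $\R_2^{k,p}$ passes a heavy-tailed number to a function whose cost has degree $k$. Here $1\le i\le k$, and $\f f_0$ is a constructor.
\begin{align*}
\f{start}(x)&\to\f f_k(\f{gen}(x)) & \f{gen}(x)&\to\{p:\f{gen}(\f{dbl}(x)),\ 1-p:x\}\\
\f{dbl}(\f 0)&\to\f 0 & \f{dbl}(\f s(x))&\to\f s(\f s(\f{dbl}(x)))\\
&& \f f_i(\f s(x))&\to\f c(\f f_i(x),\f f_{i-1}(x))
\end{align*}

In $\R_3$, the choice of the $\f g$-rule decides which of two calls of $\f f$ is executed:
\[
\f f(\f a)\to\{\tfrac23:\f f(\f g),\ \tfrac13:\f b\}\qquad\quad \f g\to\f a\qquad\quad \f g\to\f c(\f f(\f a))
\]
\end{example}

\section{Annotated Dependency Pairs}\label{sec:adp}

\subsection{ADP Problems}

The signature $\Sigma^\sharp$ extends $\Sigma$ by an \emph{annotated} copy $f^\sharp$ of each $f\in\D$. In examples we write $\f F$ for $\f f^\sharp$. The term $\flat(t)$ is $t$ without its annotations, $\sharp(t)$ has all defined symbols annotated, and $t^\sharp$ has only the root annotated.

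An \emph{ADP} results from a rule by annotating some defined symbols of its right-hand side. Our sets $\PP$ of ADPs contain exactly one ADP for each rule of $\R$, and we identify subsets of $\PP$ with subsets of $\R$. In the \emph{canonical} set $\AD$, all defined symbols of the right-hand sides are annotated.

For full rewriting, annotations must travel with the arguments of a rule. In \cite{KG24}, an annotation is moved to at most one place. We copy it instead. The \emph{origin} of the $m$-th occurrence of a variable $x$ in $r_j$ is the position of the $m$-th occurrence of $x$ in $\ell$, or of the last one if there are fewer than $m$.

\begin{definition}[Rewriting with ADPs]\label{def:step}
Let $s$ be a term over $\Sigma^\sharp$ and let $\ell\to\{p_j:r_j\}_j\in\PP$. Suppose that the underlying rule yields a step of $\flat(s)$ at position $\pi$ with substitution $\sigma$. Then $s\hookrightarrow_\PP\{p_j:s[u_j]_\pi\}_j$, where $u_j$ is built as follows.
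\begin{itemize}
\item Take $r_j$ if $s$ is annotated at $\pi$ (an \emph{a-step}), and take $\flat(r_j)$ otherwise.
\item Replace each occurrence of a variable $x$ by the unannotated term $x\sigma$ if this is a normal form. Otherwise replace it by $s|_{\pi.\rho}$, where $\rho$ is its origin.
\end{itemize}
If $\pi$ is the root position, this is a \emph{root step}.
\end{definition}

\emph{Chain trees} are defined like RSTs, with $\hookrightarrow_\PP$ in place of $\to$. An \emph{ADP problem} is a pair $\pr{\PP,\SSS}$ with $\SSS\subseteq\PP$, and it is \emph{solved} if $\SSS=\varnothing$. For a chain tree, $\edl_{\pr{\PP,\SSS}}$ sums $p_v$ over the nodes that perform an a-step with an ADP from $\SSS$. Its supremum over all chain trees with root $\sharp(t)$ is $\edh_{\pr{\PP,\SSS}}(t)$. From this, $\iota_{\pr{\PP,\SSS}}$ is defined like $\iota_\R$.

\begin{theorem}[Chain Criterion]\label{thm:chain}
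For every PTRS $\R$, every mode, and every term $t$, we have $\edh_\R(t)=\edh_{\pr{\AD,\AD}}(t)$. Hence $\iota_\R=\iota_{\pr{\AD,\AD}}$.
\end{theorem}

\subsection{ADP Framework}

\begin{definition}[Sound Processor, Proof Tree]\label{def:sound}
A \emph{processor} maps $\pr{\PP,\SSS}$ to a pair $(c,\{\pr{\PP_1,\SSS_1},\dots,\pr{\PP_n,\SSS_n}\})$ with a complexity $c$. It is \emph{sound} if, for $c'=c\oplus\iota_{\pr{\PP,\PP\setminus\SSS}}$,
\[
\iota_{\pr{\PP,\SSS}}\sqsubseteq c'\oplus\iota_{\pr{\PP_1,\SSS_1}}\oplus\dots\oplus\iota_{\pr{\PP_n,\SSS_n}}
\qquad\text{and}\qquad
\iota_{\pr{\PP_i,\PP_i\setminus\SSS_i}}\sqsubseteq c'\ \text{ for all } i.
\]
A \emph{solved proof tree} for $\R$ is a finite tree of ADP problems with the root $\pr{\AD,\AD}$ and solved leaves, in which the children of each inner node are produced by a sound processor. Its \emph{bound} is the maximum of the complexities returned by these processors.
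\end{definition}

\begin{corollary}[Soundness of the Framework]\label{cor:sound}
In every mode, if $\R$ has a solved proof tree with bound $c$, then $\iota_\R\sqsubseteq c$.
\end{corollary}

\begin{remark}
The ADPs of \cite{KSG25} also carry a Boolean flag. For innermost rewriting from basic terms, our chain trees are theirs with all flags set to $\f{true}$, and Def.~\ref{def:sound} implies their notion of soundness. So in that mode, all their processors remain available for our subproblems.
\end{remark}

\section{ADP Processors}\label{sec:proc}

\subsection{Dependency Graph and Knowledge Propagation Processors}

A \emph{call} is an annotated position $\tau$ of a term $r_j$ in an ADP $\ell\to\{p_j:r_j\}_j$. It \emph{triggers} an ADP with left-hand side $\ell'$ if there are $\sigma,\sigma'$ such that $\flat(r_j|_\tau)\sigma$ can reach $\ell'\sigma'$ by steps strictly below the root. For the innermost strategy, the proper subterms of $\ell\sigma$ and $\ell'\sigma'$ must also be normal forms.

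The \emph{dependency graph} has the calls as nodes, and an edge from $d$ to $d'$ if $d$ triggers the ADP of $d'$. The set $\Pre(\alpha)$ consists of the ADPs with a call that triggers $\alpha$. Any over-approximation of the trigger relation may be used. For a set $J$ of calls, $\PP|_J$ keeps only the annotations in $J$. We say that evaluation is \emph{non-copying} if the strategy is innermost or $\R$ is non-duplicating.

\begin{theorem}[Dependency Graph Processor]\label{thm:dg}
If evaluation is non-copying, let $W$ be the set of calls that lie on or reach a cycle of the dependency graph. Otherwise, let $W$ be the set of all calls. Let $J_1,\dots,J_n$ be the maximal subsets of $W$ in which, of any two distinct calls, one reaches the other. (If $W=\varnothing$, then $n=1$ and $J_1=\varnothing$.) Then
\[
\Proc_{\mathtt{DG}}(\pr{\PP,\SSS})=(\Pol_0,\{\pr{\PP|_{J_1},\SSS},\dots,\pr{\PP|_{J_n},\SSS}\})
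\]
is sound in every mode. Moreover, $\iota_{\pr{\PP|_{J_i},\SSS}}\sqsubseteq\iota_{\pr{\PP,\SSS}}$ for all $i$.
\end{theorem}

\begin{theorem}[Knowledge Propagation Processor]\label{thm:kp}
Let evaluation be non-copying, and let $\alpha\in\SSS$ with $\Pre(\alpha)\cap\SSS=\varnothing$. Then $\Proc_{\mathtt{KP}}(\pr{\PP,\SSS})=(c,\{\pr{\PP,\SSS\setminus\{\alpha\}}\})$ is sound, where $c=\Pol_0$ for basic and $c=\Pol_1$ for arbitrary start terms.
\end{theorem}

\begin{example}[Copying]
Consider full rewriting from basic terms with $\f{start}(x)\to\f f(x,\f a)$, $\f f(\f s(x),y)\to\f f(x,\f c(y,y))$, and $\f a\to\f b$. The first two rules are applied only linearly often, but $\f{start}(\f s^n(\f 0))$ can create $2^n$ copies of $\f a$. The call of $\f a$ reaches no cycle, and the only predecessor of the $\f a$-rule is the $\f{start}$-rule. So both theorems have to distinguish the copying case.
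\end{example}

\subsection{Reduction Pair Processor}

For a multi-distribution on $[0,\infty]$ and $q\in\{1,2,\dots\}$, let
\[
\|\{p_j:a_j\}_j\|_q=\Bigl(\sum\nolimits_j p_j\,a_j^q\Bigr)^{1/q}
\qquad\text{and}\qquad
\|\{p_j:a_j\}_j\|_\infty=\max\nolimits_j a_j .
\]
Now let $K$ be a countable set of \emph{coordinates} with $0\in K$. Each $i\in K$ has an \emph{exponent} $q_i\in\{1,2,\dots,\infty\}$. Vectors in $[0,\infty]^K$ are compared coordinatewise. For a multi-distribution $\mu$ of such vectors, $\|\mu\|$ is the vector whose $i$-th entry is the $q_i$-norm of the $i$-th entries of $\mu$. We also fix a vector $e\in\{0,1\}^K$ with $e_0=1$, which represents the cost of one step.

\begin{definition}[Norm Interpretation]\label{def:norm}
A \emph{norm interpretation} $\I$ has a \emph{carrier} $A\subseteq[0,\infty]^K$ that is closed under $a\mapsto a+e$ and $\mu\mapsto\|\mu\|$. It assigns an element of $A$ to each variable and a map $\I_f:A^k\to A$ to each $k$-ary $f\in\Sigma^\sharp$. Every map $F:A\to A$ that results from some $\I_f$ by fixing all arguments but one must satisfy
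\[
\text{(M)}\ \ a\ge b\Rightarrow F(a)\ge F(b),\qquad
\text{(J)}\ \ F(\|\mu\|)\ge\|F(\mu)\|,\qquad
\text{(T)}\ \ F(a+e)\ge F(a)+e.
\]
Here $F(\mu)$ applies $F$ to each element of $\mu$. The value of a term $t$ is denoted by $\val t$.

An ADP is \emph{weakly decreasing} if $\val u\ge\|\{p_j:\val{u_j}\}_j\|$ for each of its root steps $u\hookrightarrow_\PP\{p_j:u_j\}_j$. It is \emph{strictly decreasing} if, in addition, $\val u\ge\|\{p_j:\val{u_j}\}_j\|+e$ whenever this root step is an a-step.
\end{definition}

\begin{theorem}[Reduction Pair Processor]\label{thm:rp}
Let $\I$ be a norm interpretation for which all ADPs of $\PP$ are weakly decreasing and all ADPs of $\PP_>\subseteq\PP$ are strictly decreasing. Then $\edh_{\pr{\PP,\PP_>}}(t)\le\val{\sharp(t)}_0$ for all terms $t$. Thus, in every mode,
\[
\Proc_{\mathtt{RP}}(\pr{\PP,\SSS})=(c,\{\pr{\PP,\SSS\setminus\PP_>}\})
\]
is sound, where $c=\iota(\beta_\I)$ and $\beta_\I(n)=\sup\{\val{\sharp(t)}_0\mid t\in\B,\ |t|\le n\}$.
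\end{theorem}

The proof shows more: $\val{\sharp(t)}_0$ bounds the $L^{q_0}$ norm of the number of counted steps. So the choice $q_0>1$ gives bounds on higher moments.

\subsection{H\"older Interpretations}

To use Thm.~\ref{thm:rp}, we need to know which polynomials satisfy (J).

\begin{definition}[H\"older Interpretation]\label{def:holder}
Let $K$ be finite and $A=[0,\infty]^K$, and let all variables have the value $0$. Let each component of each $\I_f$ be a polynomial with coefficients in $[0,\infty]$. Then $\I$ is a \emph{H\"older interpretation} if it satisfies (T) and the following condition.
\begin{itemize}
\item[(H)] Consider a monomial with a finite positive coefficient in component $i$ of $\I_f$, and an argument $x$ of $f$. If the coordinates $x_j$ have the degrees $d_j$ in this monomial, then
\[
\sum_{j\in K}\frac{d_j}{q_j}\le\frac1{q_i}.
\]
\end{itemize}
\end{definition}

Condition (H) concerns each argument separately. If all exponents are $1$, it is multilinearity. If all are $\infty$, it is void. For (T), it suffices that each component $i$ with $e_i=1$ is the constant $\infty$ or contains, for each argument $x$, a monomial $\gamma x_j$ with $\gamma\ge1$ and $e_j=1$.

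\begin{theorem}[H\"older Interpretations]\label{thm:holder}
Every H\"older interpretation $\I$ is a norm interpretation. If $\beta_\I$ takes only finite values, then $\beta_\I(n)\le2^{2^{O(n)}}$. If moreover all exponents are finite, then $\beta_\I(n)\le2^{O(n)}$.
\end{theorem}

\begin{remark}[Automation]\label{rem:auto}
Let $\I_{f^\sharp}\ge\I_f$ for all $f\in\D$. Rename the variable occurrences of $\ell$ apart, and rename each occurrence in $r_j$ like its origin. Then the ADP is weakly decreasing if
\[
\val\ell\ge\|\{p_j:\val{\flat(r_j)}\}_j\|\qquad\text{and}\qquad\val{\ell^\sharp}\ge\|\{p_j:\val{r_j}\}_j\|
\]
hold for all values of the variables. It is strictly decreasing if $e$ can be added to the last term. To see this, give each variable the value of the subterm that it matches, and note that removing annotations cannot increase a value. No renaming is needed if the strategy is innermost or if $\I_{f^\sharp}=\I_f$ for all $f$, since then $x$ can be given the value $\val{x\sigma}$.

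Polynomial bounds arise as for triangular matrices \cite{MSW08}. Give each coordinate $j$ an integer weight $\delta_j\ge1$. Consider symbols $f$ for which each component $i$ of $\I_f$ is at most the sum of the $i$-th coordinates of the arguments, plus a polynomial with finite coefficients and weighted degree below $\delta_i$. By induction on $\delta_i$, terms $t$ over these symbols satisfy $\val t_i\in O(|t|^{\delta_i})$. If all symbols are of this kind, then $c\sqsubseteq\Pol_{\delta_0}$. For basic start terms, we get $c\sqsubseteq\Pol_a$ if the constructors are of this kind and component $0$ of each $\I_{f^\sharp}$ has finite coefficients and weighted degree at most $a$.

Now fix $K$, the exponents, $e$, the weights, and a degree bound, and let the probabilities be rational. After a case distinction on which coefficients and values are $0$ or $\infty$, all these requirements are first-order formulas over the reals. So the existence of such an interpretation is decidable \cite{Tarski}.
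\end{remark}

\begin{example}[Full Rewriting with Duplication]\label{ex:R1}
For $\R_1$, take $K=\{0,1,2\}$, the exponents $(1,2,2)$, and $e=(1,0,1)$. The coordinates stand for the expected cost, the $L^2$ norm of the size, and the $L^2$ norm of the cost. Let $\I_{f^\sharp}=\I_f$, $\I_{\f 0}=(0,0,0)$, and
\begin{align*}
\I_{\f s}(x)&=(x_0,\ x_1+1,\ x_2)\\
\I_{\f{geo}}(x)&=(x_0+2,\ x_1+3,\ x_2+4)\\
\I_{\f{add}}(x,y)&=(x_1+x_2+y_0+1,\ \infty,\ \infty)\\
\I_{\f{mul}}(x,y)&=(x_2+(x_1+1)y_2+x_1(y_1+2)+1,\ \infty,\ \infty)\\
\I_{\f{sq}}(x)&=((x_1+2)(x_1+x_2)+2,\ \infty,\ \infty)\\
\I_{\f{start}}(x)&=((x_1+5)(x_1+x_2+7)+3,\ \infty,\ \infty).
\end{align*}
This is a H\"older interpretation. In particular, $x_1^2$ and $x_1x_2$ are allowed in component $0$ because $\frac12+\frac12\le1$.

In coordinate $0$, the left-hand side of $\f{mul}(\f 0,y)\to\f 0$ has the value $y_2+1\ge1$. For every other rule, its value is exactly $1$ plus the expected value of the right-hand side. Coordinates $1$ and $2$ matter only for the $\f{geo}$-rule, where both inequalities reduce to $(z+3)^2\ge\frac12(z+4)^2+\frac12z^2$. So all canonical ADPs are strictly decreasing.

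Constructor terms of size $n$ have a value of at most $(0,n,0)$. Hence $\iota_{\R_1}\sqsubseteq\Pol_2$ for full rewriting from basic terms. This is tight, since the evaluation of $\f{sq}(\f s^n(\f 0))$ takes at least $n^2$ steps.
\end{example}

\begin{example}[Overlapping Rules]\label{ex:R3}
For $\R_3$, take $K=\{0,1\}$, the exponents $(1,1)$, and $e=(1,1)$. The coordinates bound the costs of $t$ and of $\f f(t)$. Let $\I_{f^\sharp}=\I_f$ and
\[
\I_{\f a}=(0,5),\quad\I_{\f b}=(0,0),\quad\I_{\f g}=(6,6),\quad\I_{\f c}(x)=(x_0,x_0),\quad\I_{\f f}(x)=(x_1,x_1).
\]
The three ADPs are strictly decreasing, since $5=1+\frac23\cdot6$, $(6,6)\ge(0,5)+e$, and $(6,6)=(5,5)+e$. No coordinate of any term exceeds $6$. So $\iota_{\R_3}=\Pol_0$ in all four modes.
\end{example}

\subsection{Usable Rules and Scalar Interpretations}

The value $\infty$ takes over the role of the flags in \cite{KSG25}. We show this by deriving a processor in the format used there.

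For arbitrary start terms, let $\U=\D$. For basic start terms, let $\U$ be the least set of \emph{usable} symbols with two properties. It contains every $f\in\D$ such that $f$ or $f^\sharp$ occurs strictly below an annotation in a right-hand side of $\PP$. With each $f$, it contains all defined symbols in the right-hand sides of the $f$-rules.

Let $\J$ map each symbol of $\Sigma^\sharp$ to a single polynomial with natural coefficients. Let $\Sum(r)$ be the sum of $\J(\flat(r|_\tau)^\sharp)$ over all annotated positions $\tau$ of $r$. We call $\R$ \emph{non-duplicating on average} if $\sum_jp_jn_j(\rho)\le1$ for every rule and every variable position $\rho$ of its left-hand side. Here $n_j(\rho)$ is the number of variable occurrences in $r_j$ with origin $\rho$. Every non-duplicating PTRS has this property.

\begin{corollary}[Scalar Reduction Pair Processor]\label{cor:scalar}
Let the strategy be innermost, or let $\R$ be non-duplicating on average. Let $q\in\{1,2,\dots,\infty\}$. If $q<\infty$, assume that $\J_f$ is multilinear for $f\in\CC\cup\U$ and that each $\J_{f^\sharp}$ has degree at most $q$ in each variable. Let $\varepsilon>0$, and let each ADP $\ell\to\{p_j:r_j\}_j\in\PP$ satisfy the following for all natural values of its variables:
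\begin{enumerate}
\item[(1)] $\J(\ell)\ge\|\{p_j:\J(\flat(r_j))\}_j\|_q$, if the root of $\ell$ is in $\U$;
\item[(2)] $\J(\ell^\sharp)\ge\sum_jp_j\Sum(r_j)$;
\item[(3)] $\J(\ell^\sharp)\ge\varepsilon+\sum_jp_j\Sum(r_j)$, if the ADP is in $\PP_>$.
\end{enumerate}
Then it is sound to return $(c,\{\pr{\PP,\SSS\setminus\PP_>}\})$, where $c=\iota(n\mapsto\sup\{\Sum(\sharp(t))\mid t\in\B,\ |t|\le n\})$ and variables have the value $0$. If $q<\infty$, then $c\sqsubseteq\Exp$.
\end{corollary}

For $q=1$ and innermost rewriting from basic terms, this is the reduction pair processor of \cite{KSG25}, combined with their usable rules. (For rational probabilities, their strict inequality gives a uniform $\varepsilon$.) Even this case improves: where they return $\DExp$, one can always return $\Exp$.

\begin{example}[An Exact Threshold]\label{ex:R2}
Consider innermost rewriting with $\R_2^{k,p}$ from basic terms. The term $\f f_k(\f s^m(\f 0))$ takes $\sum_{i=1}^k\binom mi$ steps. So the complexity is at least $\Pol_k$, and
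\[
\edh(\f{start}(\f s(\f 0)))\ge\sum_{m\ge0}(1-p)\,p^m\binom{2^m}{k}.
\]
This sum is infinite if $p\ge2^{-k}$.

If $p<2^{-k}$, apply Cor.~\ref{cor:scalar} with $q=k$, $\varepsilon=1$, $\U=\{\f{gen},\f{dbl}\}$, and
\begin{gather*}
\J_{\f s}(x)=\J_{\f{Dbl}}(x)=x+1,\qquad\J_{\f{dbl}}(x)=2x,\qquad\J_{\f{gen}}(x)=Cx,\qquad\J_{\f{Gen}}(x)=D(x+1),\\
\J_{\f F_i}(x)=(x+1)^i,\qquad\J_{\f{Start}}(x)=(Cx+1)^k+D(x+1)+1.
\end{gather*}
All other symbols are mapped to $0$. Condition (1) holds if $C^k(1-2^kp)\ge1-p$. Condition (3) holds for all ADPs if $D(1-2p)\ge p$ and $D(1-p)\ge1+p$. Such $C,D\in\IN$ exist. So we obtain the tight bound $\Pol_k$ for every $p$ for which the system is \SAST.
\end{example}

\begin{example}[Arbitrary Start Terms]
The rules for $\f{geo}$ and $\f{add}$ in $\R_1$ form a non-duplicating PTRS. Take $q=\varepsilon=1$, $\J_{\f 0}=0$, $\J_{\f s}(x)=\J_{\f{geo}}(x)=\J_{\f{Add}}(x,y)=x+1$, $\J_{\f{add}}(x,y)=x+y$, and $\J_{\f{Geo}}(x)=2$. Then (1) and (3) hold for all ADPs. This gives the bound $\Pol_2$ for full rewriting from arbitrary terms. It is tight for the term $\f{add}(\dots\f{add}(\f s^m(\f 0),\f 0)\dots,\f 0)$ with $m$ additions.
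\end{example}

\section{Power of the Framework}\label{sec:power}

\subsection{Optimality of the H\"older Condition}

No further monomial can be admitted in Def.~\ref{def:holder}, even if one only wants to prove \SAST.

\begin{theorem}[Optimality]\label{thm:opt}
Let $q_1,\dots,q_m\in\{1,2,\dots,\infty\}$, $1\le i\le m$, and $d_1,\dots,d_m\in\IN$ with $\sum_jd_j/q_j>1/q_i$. Then there are a non-overlapping ground PTRS $\R$ and a polynomial interpretation with natural coefficients and exponents $(1,q_1,\dots,q_m)$ such that:
\begin{itemize}
\item (T) holds and all canonical ADPs are strictly decreasing;
\item (H) holds, except for one occurrence of $x_1^{d_1}\cdots x_m^{d_m}$ in component $i$;
\item $\R$ is not \SAST{} in any mode.
\end{itemize}
\end{theorem}

\subsection{Completeness}

An exact chain criterion does not guarantee that the processors can attain the true complexity. By Prop.~\ref{prop:compare}(c) below, the processors of \cite{KSG25} cannot. Ours can.

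\begin{theorem}[Completeness]\label{thm:complete}
\leavevmode
\begin{enumerate}
\item[(a)] For every PTRS $\R$ and every mode, there is a norm interpretation for which all canonical ADPs are strictly decreasing and $\val{\sharp(t)}_0=\edh_\R(t)$ for all $t$. Hence $\iota_\R\sqsubseteq c$ holds if and only if $\R$ has a solved proof tree whose bound is at most $c$.
\item[(b)] If $\R$ is non-overlapping and the strategy is innermost, then one can choose $A=[0,\infty]^K$ and multilinear power series with coefficients in $[0,\infty]$.
\end{enumerate}
\end{theorem}

These interpretations have infinitely many coordinates in general, and their construction is not effective. It is natural to ask whether (b) extends to all PTRSs. It does not, whatever the dimension, the exponents, and the maps $\I_f$.

\begin{theorem}[Carriers Cannot Be Closed under Maxima]\label{thm:barrier}
Let $\R_4$ consist of the rule $\f f(\f o(x,y),\f o(y,x))\to\f f(\f g,\f g)$ and the four rules
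\[
\f g\to\{\tfrac12:\f o(\f 0,a),\ \tfrac12:\f o(\f 1,b)\}\qquad\text{for } a,b\in\{\f 0,\f 1\}.
\]
For basic start terms and either strategy, $\iota_{\R_4}=\Pol_0$. However, consider a solved proof tree built from $\Proc_{\mathtt{DG}}$, $\Proc_{\mathtt{KP}}$, and $\Proc_{\mathtt{RP}}$. If all its carriers are closed under the coordinatewise maximum of two vectors, then its bound is $\omega$.
\end{theorem}

\subsection{Comparison with Earlier Techniques}

The next proposition complements the tight bounds of Ex.~\ref{ex:R1}, \ref{ex:R3}, and~\ref{ex:R2}. By the framework of \cite{KSG25} we mean all six processors defined there, including rule overlap instantiation.

\begin{proposition}[Strict Improvement]\label{prop:compare}
\leavevmode
\begin{enumerate}
\item[(a)] The multilinear polynomial and matrix interpretations of \cite{ADY20} cannot prove that $\R_1$ is \SAST.
\item[(b)] For $k\ge2$, the framework of \cite{KSG25} cannot prove a polynomial bound for $\R_2^{k,p}$.
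\item[(c)] The framework of \cite{KSG25} cannot prove that $\R_3$ is \SAST.
\end{enumerate}
\end{proposition}

\section{Conclusion}

We extended the ADP framework for expected complexity to full rewriting and to arbitrary start terms, for all PTRSs. Replacing expectations by norms admits polynomials of any degree, and the H\"older condition marks exactly which monomials are sound. With general carriers, the framework is complete. With polynomials alone it is not, by Thm.~\ref{thm:barrier}.

We have not implemented the framework. Open tasks are an efficient search for H\"older interpretations, a finitely described class of carriers that covers $\R_4$, and transformational processors for the copying case.

\appendix
\section{Proofs}\label{app}

The expected derivation length of a tree is the supremum over its finite truncations, so it suffices to consider finite trees. In a finite chain tree $\T$, choose a leaf $w$ with probability $p_w$. For $X\subseteq\PP$, let $N_X(\T)$ be the number of a-steps with ADPs from $X$ on the path to $w$. A node $v$ lies on this path with probability $p_v$. Therefore
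\[
\edl_{\pr{\PP,X}}(\T)=\mathbb E[N_X(\T)].
\]
In particular, $\iota_{\pr{\PP,X\cup Y}}=\iota_{\pr{\PP,X}}\oplus\iota_{\pr{\PP,Y}}$.

\subsection{The Framework}

\begin{proof}[Proof of Thm.~\ref{thm:chain}]
Removing the annotations turns a chain tree with root $\sharp(t)$ into an RST with root $t$. Conversely, each such RST lifts to a chain tree, because the applicability of a step does not depend on annotations. It remains to show that all steps in an $\AD$-chain tree with root $\sharp(t)$ are a-steps.

We prove that in each term of the tree, every defined symbol that heads a reducible subterm is annotated. This is clear for $\sharp(t)$. Consider a step at $\pi$ from a term with this property. It is an a-step. Subterms parallel to $\pi$ do not change, and subterms strictly above $\pi$ were reducible before. All defined symbols contributed by $r_j$ are annotated. Finally, a reducible subterm inside the instance of a variable $x$ can only exist if $x\sigma$ is not a normal form. In that case the instance is copied with its annotations.
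\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:sound}]
At the root, $\PP\setminus\SSS$ is empty. By induction from the root, the second condition of Def.~\ref{def:sound} gives $\iota_{\pr{\PP,\PP\setminus\SSS}}\sqsubseteq c$ at every node. At the leaves, $\SSS$ is empty. By induction from the leaves, the first condition then gives $\iota_{\pr{\PP,\SSS}}\sqsubseteq c$ at every node. Now apply Thm.~\ref{thm:chain}.
\end{proof}

\subsection{The Processors}

Consider a step $s\hookrightarrow_\PP\{p_j:t_j\}_j$ at $\pi$. Each annotation of $t_j$ is either \emph{created} by a call of the ADP, or it is a \emph{descendant} of one annotation of $s$. In the second case, it either lies outside the redex and keeps its position, or it was copied from below an origin. An annotation at $\pi$ has no descendant.

If evaluation is non-copying, each annotation has at most one descendant in each $t_j$. Then, along any path, each annotation gives rise to at most one a-step at itself or at an iterated descendant.

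We give each annotation in a chain tree a \emph{history}, which is a sequence of calls. Annotations in the root term have the empty history, and descendants inherit their history. The history of an a-step is that of the rewritten annotation. If this history is $h$, then the annotation created by the call $d$ has the history $hd$.

From its creation until it is rewritten, the unannotated subterm at an annotation and its descendants changes only by steps strictly below its root. So the last call in the history of an a-step triggers the ADP of that step. Consequently, every history is a path in the dependency graph. In the next two proofs, $b$ denotes the number of calls of $\PP$.

\begin{proof}[Proof of Thm.~\ref{thm:dg}]
Let $\T$ be a finite $\PP$-chain tree with root $\sharp(t)$. Let $\T_i$ be the $\PP|_{J_i}$-chain tree that has the same root and applies the same rules at the same positions. By induction on the depth, the annotations of $\T_i$ are exactly those of $\T$ whose history lies in $J_i$. Thus $N_X(\T_i)\le N_X(\T)$ on each path, for all $X$. Every finite $\PP|_{J_i}$-chain tree with root $\sharp(t)$ arises in this way. Hence $\iota_{\pr{\PP|_{J_i},X}}\sqsubseteq\iota_{\pr{\PP,X}}$. This gives the last claim and the second condition of Def.~\ref{def:sound}.

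A history that lies in $W$ is a path, so it lies in some $J_i$. An a-step with such a history is therefore an a-step of some $\T_i$. If $W$ contains all calls, this accounts for all a-steps.

Otherwise, evaluation is non-copying. The set $W$ is closed under predecessors, and no call outside $W$ lies on a cycle. So in each history, the calls outside $W$ form a suffix of length at most $b$. Charge each a-step to the a-step in its chain of creators whose history results from deleting this suffix. If the suffix is empty, this is the step itself. On a fixed path, each a-step creates at most $b$ annotations, and each of them causes at most one a-step. So at most $\kappa=1+b+\dots+b^b$ steps are charged to the same step.

In both cases, on every path,
\[
N_\SSS(\T)\le\kappa\sum_{i=1}^nN_\PP(\T_i)\le\kappa\sum_{i=1}^nN_\SSS(\T_i)+\kappa\,n\,N_{\PP\setminus\SSS}(\T).
\]
Taking expectations and suprema gives the first condition of Def.~\ref{def:sound}.
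\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:kp}]
An a-step with $\alpha$ stems from an annotation of the root term $\sharp(t)$, or from one created by an a-step with an ADP from $\Pre(\alpha)\subseteq\PP\setminus\SSS$. Let $m$ be the number of annotations of $\sharp(t)$. As evaluation is non-copying, $N_{\{\alpha\}}\le m+b\,N_{\PP\setminus\SSS}$ on every path. We have $m=1$ for basic $t$, and $m\le|t|$ in general. So $\iota_{\pr{\PP,\{\alpha\}}}\sqsubseteq c\oplus\iota_{\pr{\PP,\PP\setminus\SSS}}$, which implies both conditions of Def.~\ref{def:sound}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:rp}]
For a step $s\hookrightarrow_\PP\{p_j:t_j\}_j$, let $\delta=1$ if it is an a-step with an ADP from $\PP_>$, and $\delta=0$ otherwise. We claim that
\begin{equation}\label{eq:step}
\val s\ge\|\{p_j:\val{t_j}\}_j\|+\delta e.
\end{equation}
For root steps, this is the assumption. Every step is a root step placed in a context. If $a\ge\|\mu\|+\delta e$ and $F$ is as in Def.~\ref{def:norm}, then (M), (T), and (J) give
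\[
F(a)\ge F(\|\mu\|+\delta e)\ge F(\|\mu\|)+\delta e\ge\|F(\mu)\|+\delta e.
\]
So \eqref{eq:step} follows by induction on the context.

Next we show $\|N_{\PP_>}(\T)\|_{q_0}\le\val s_0$ for every finite chain tree $\T$ with root $s$, by induction on its height. This is trivial for a single node. Otherwise, let $\T_j$ be the subtrees below the first step, with normalized probabilities. Minkowski's inequality, the induction hypothesis, and \eqref{eq:step} yield
\[
\|N_{\PP_>}(\T)\|_{q_0}\le\delta+\bigl\|\{p_j:\|N_{\PP_>}(\T_j)\|_{q_0}\}_j\bigr\|_{q_0}\le\delta+\|\{p_j:\val{t_j}_0\}_j\|_{q_0}\le\val s_0 .
\]
The expectation is at most the $L^{q_0}$ norm, so $\edh_{\pr{\PP,\PP_>}}(t)\le\val{\sharp(t)}_0$. Thus $\iota_{\pr{\PP,\PP_>}}\sqsubseteq c$. Both conditions of Def.~\ref{def:sound} follow, since $\SSS\subseteq(\SSS\setminus\PP_>)\cup\PP_>$ and $\PP\setminus(\SSS\setminus\PP_>)=(\PP\setminus\SSS)\cup\PP_>$.
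\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:holder}]
Condition (M) holds because the coefficients are non-negative, and (T) is assumed. For (J), regard $\mu$ as a random vector $X$. Component $i$ of $F(X)$ is a sum of monomials $\gamma\prod_jX_j^{d_j}$. Here the product ranges over the $j$ with $d_j>0$, and $\gamma\in[0,\infty]$ includes the fixed arguments. By Minkowski's inequality, it suffices to show
\begin{equation}\label{eq:holder}
\Bigl\|\gamma\prod\nolimits_jX_j^{d_j}\Bigr\|_{q_i}\le\gamma\prod\nolimits_j\|X_j\|_{q_j}^{d_j}.
\end{equation}
If a factor on the right is $0$, then the monomial vanishes identically. If no factor is $0$ and some factor is $\infty$, then the right-hand side is $\infty$.

In the remaining case, all factors are finite and positive. Then so is the original coefficient, and (H) applies. Define $r$ by $1/r=\sum_jd_j/q_j$, so that $r\ge q_i$. On a probability space, $\|\cdot\|_{q_i}\le\|\cdot\|_r$. The generalized H\"older inequality states that $\|\prod_lY_l\|_r\le\prod_l\|Y_l\|_{r_l}$ whenever $1/r=\sum_l1/r_l$. Applying it to $d_j$ copies of each $X_j$ proves \eqref{eq:holder}.

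For the growth bounds, note that if a coordinate of $\val{f(t_1,\dots,t_k)}$ is finite, then each of its monomials evaluates to $0$ or has only finite factors. Let $M(t)$ be the maximum of $2$ and the finite coordinates of $\val t$. Then $M(f(t_1,\dots,t_k))\le\max(2,M(t_1),\dots,M(t_k))^\kappa$ for a constant $\kappa$. Hence $M(t)\le2^{\kappa^{|t|}}$.

Now let all exponents be finite. Let $L(t)$ be the maximum of $1$ and the finite numbers among the $\val t_j^{\,q_j}$. Consider a non-zero monomial in a finite coordinate $i$ of $\val{f(t_1,\dots,t_k)}$. By (H), the argument $t_l$ contributes a factor of at most $L(t_l)^{\sum_jd_j/q_j}\le L(t_l)^{1/q_i}$. Therefore $L(f(t_1,\dots,t_k))\le\kappa'\prod_lL(t_l)$ for a constant $\kappa'\ge1$, and so $L(t)\le(\kappa')^{|t|}$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:scalar}]
Let $\J'_f=\infty$ for $f\in\D\setminus\U$, and $\J'_f=\J_f$ for $f\in\CC\cup\U$. Take $K=\{0,1\}$, the exponents $(1,q)$, and $e=(1,0)$. For arguments $(c_1,z_1),\dots,(c_k,z_k)$, define
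\[
\I_f=\Bigl(\sum\nolimits_lc_l,\ \J'_f(\vec z)\Bigr),\qquad
\I_{f^\sharp}=\Bigl(\sum\nolimits_lc_l+\tfrac1\varepsilon\J_{f^\sharp}(\vec z),\ \J'_f(\vec z)\Bigr).
\]
By the degree assumptions, this is a H\"older interpretation. Coordinate $1$ of a term lies in $\IN\cup\{\infty\}$ and does not depend on annotations. Conditions (1)--(3) extend to values in $\IN\cup\{\infty\}$ by taking monotone limits.

Consider a root step $u\hookrightarrow_\PP\{p_j:u_j\}_j$ with $\flat(u)=\ell\sigma$. Evaluate all polynomials at $x\mapsto\val{x\sigma}_1$. If the root of $\ell$ is not in $\U$, then $\val u_1=\infty$. Otherwise, all defined symbols of the $r_j$ are in $\U$. Then $\val{u_j}_1=\J(\flat(r_j))$ and $\val u_1\ge\J(\ell)$, so (1) settles coordinate $1$.

For coordinate $0$, let $H=\sum_\rho\val{u|_\rho}_0$, where $\rho$ ranges over the variable positions of $\ell$. Let $H_j$ be the corresponding sum over the variable instances in $u_j$. For the innermost strategy, $H_j=0$. Otherwise, $H_j\le\sum_\rho n_j(\rho)\val{u|_\rho}_0$. In both cases, $\sum_jp_jH_j\le H$.

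If the step is not an a-step, then $\val u_0\ge H$ and $\val{u_j}_0=H_j$. For an a-step,
\[
\val u_0\ge H+\tfrac1\varepsilon\J(\ell^\sharp)\qquad\text{and}\qquad\val{u_j}_0=H_j+\tfrac1\varepsilon\Sum(r_j),
\]
because all defined symbols strictly below annotations of $r_j$ are in $\U$. So (2) and (3) give the weak and strict decrease. Finally, $\val{\sharp(t)}_0=\Sum(\sharp(t))/\varepsilon$ is finite for $t\in\B$. Now apply Thm.~\ref{thm:rp} and~\ref{thm:holder}.
\end{proof}

\subsection{Optimality, Completeness, and Comparison}

\begin{proof}[Proof of Thm.~\ref{thm:opt}]
Let $\theta=\sum_jd_j/q_j$. Choose a positive integer $k\le q_i$ with $k\theta>1$. This is possible: take $k=q_i$ if $q_i$ is finite, and use $\theta>0$ otherwise. Choose an integer $M\ge2$ such that all $M^{1/q_j}$ are integers and $M^{k\theta}\ge4M+1$. With a constructor $\f c$ of arity $2M$, let $\R$ consist of
\[
\f g\to\{\tfrac1M:\f a,\ 1-\tfrac1M:\f b\},\qquad
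\f f(\f h(\f a))\to\f c\bigl(\f f(\f h(\f g)),\dots,\f f(\f h(\f g))\bigr).
\]
Evaluate the basic term $\f f(\f h(\f a))$ generation by generation. All steps are innermost. The expected number of $\f f$-steps in generation $n$ is $2^n$. So $\R$ is not \SAST{} in any mode.

Let $e=(1,0,\dots,0)$, $\I_{f^\sharp}=\I_f$, and
\begin{gather*}
\I_{\f a}=(0,M^{1/q_1},\dots,M^{1/q_m}),\qquad\I_{\f b}=(0,\dots,0),\qquad\I_{\f g}=(1,\dots,1),\\
\I_{\f f}(x)=(x_0+x_i^k,0,\dots,0).
\end{gather*}
Let $\I_{\f h}(x)$ have $x_0$ in component $0$, the monomial $x_1^{d_1}\cdots x_m^{d_m}$ in component $i$, and $0$ elsewhere. Let $\I_{\f c}$ add the coordinates $0$ of its arguments in component $0$, and be $0$ elsewhere.

Then (T) holds, and the given monomial is the only violation of (H). We have
\[
\|\{\tfrac1M:\val{\f a},\ 1-\tfrac1M:\val{\f b}\}\|=(0,1,\dots,1),
\]
so the $\f g$-ADP is strictly decreasing. The two sides of the $\f f$-ADP have the values $(M^{k\theta},0,\dots,0)$ and $(4M,0,\dots,0)$. So it is strictly decreasing, too.
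\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:complete}]
In both parts, all exponents are $1$ and $\I_{f^\sharp}=\I_f$. So annotations can be ignored.

(a) Let $K$ be the set of all contexts over $\Sigma$, where $\square$ is the coordinate $0$. Let all entries of $e$ be $1$. For a term $t$, define the vector $V(t)$ by $V(t)_C=\edh_\R(C[t])$. Let $A$ consist of all vectors
\[
\sum\nolimits_t\nu(t)V(t)+\lambda e,
\]
where $\nu$ is a finitely supported probability distribution on terms and $0\le\lambda<\infty$. This set is convex and closed under adding $e$. Give each variable $x$ the value $V(x)$. For vectors $a_1,\dots,a_k$ with representations $(\nu_l,\lambda_l)$, put
\[
\I_f(a_1,\dots,a_k)=\sum_{t_1,\dots,t_k}\ \prod_{l=1}^k\nu_l(t_l)\cdot V(f(t_1,\dots,t_k))+\sum_{l=1}^k\lambda_l\,e.
\]
This vector is in $A$. Its coordinate $C$ equals
\[
\sum_{t_2,\dots,t_k}\ \prod_{l=2}^k\nu_l(t_l)\cdot(a_1)_{C[f(\square,t_2,\dots,t_k)]}+\sum_{l=2}^k\lambda_l .
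\]
So it is a convex combination of coordinates of $a_1$ plus a constant, where the weights and the constant do not depend on $a_1$. The same holds for each other argument. By changing one representation at a time, we see that $\I_f$ is well defined. The formula also gives (M), (J), and (T).

By induction, $\val t=V(t)$ for all terms $t$. If $u\to\{p_j:u_j\}_j$ is a root step, then $C[u]\to\{p_j:C[u_j]\}_j$ is a step for every $C$, in either strategy. Attaching arbitrary RSTs below this step shows
\[
\edh_\R(C[u])\ge1+\sum\nolimits_jp_j\edh_\R(C[u_j]).
\]
Thus all ADPs are strictly decreasing. One application of $\Proc_{\mathtt{RP}}$ gives a solved proof tree with bound $\iota_\R$. The converse direction is Cor.~\ref{cor:sound}.

(b) As $\R$ is non-overlapping, leftmost-innermost rewriting is a Markov chain. Let $E(t)$ be its expected number of steps from $t$. Let $P_t(v)$ be the probability that it ends in the normal form $v$. Let $K$ consist of $0$ and one coordinate for each normal form, and let $e$ be the unit vector of coordinate $0$. A variable $x$ gets the unit vector of coordinate $x$. For arguments $a_1,\dots,a_k$, define
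\begin{align*}
\I_f(a_1,\dots,a_k)_0&=\sum\nolimits_l(a_l)_0+\sum\nolimits_{\vec w}E(f(\vec w))\prod\nolimits_l(a_l)_{w_l},\\
\I_f(a_1,\dots,a_k)_v&=\sum\nolimits_{\vec w}P_{f(\vec w)}(v)\prod\nolimits_l(a_l)_{w_l},
\end{align*}
where $\vec w$ ranges over all $k$-tuples of normal forms. These multilinear series satisfy (M), (J), and (T).

We show $\val t=(E(t),P_t)$ by induction on $t$. From $f(t_1,\dots,t_k)$, the chain normalizes $t_1,\dots,t_k$ in turn and independently, and then continues from the resulting term $f(\vec w)$. This gives the claim for $P_t$. If all $E(t_l)$ are finite, then all arguments terminate almost surely, and the claim for $E(t)$ follows as well. Otherwise, the first argument with $E(t_l)=\infty$ is reached almost surely, so both sides are $\infty$.

An innermost root step $u\to\{p_j:u_j\}_j$ is the first step of the chain from $u$. Hence $\val u=e+\sum_jp_j\val{u_j}$, and all ADPs are strictly decreasing. By definition, $\val t_0=E(t)\le\edh_\R(t)$. The converse inequality follows from Thm.~\ref{thm:chain} and~\ref{thm:rp}.
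\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:barrier}]
In $\f f(\f g,\f g)$, both arguments must be rewritten before the root. Suppose the argument rewritten first becomes $\f o(a,b)$. The root becomes a redex only if the other argument becomes $\f o(b,a)$. Whichever rule is chosen, this has probability at most $\frac12$. So $\f f(\f g,\f g)$ is visited at most twice in expectation, and each visit accounts for at most three steps. Hence $\iota_{\R_4}=\Pol_0$.

Call an ADP problem \emph{open} if the $\f f$-ADP is in $\SSS$ and the root of its right-hand side $r$ is annotated. The canonical problem is open. In an open problem, the call at the root of $r$ triggers the $\f f$-ADP. So $\Proc_{\mathtt{DG}}$ and $\Proc_{\mathtt{KP}}$ return at least one open problem. Therefore, a solved proof tree applies $\Proc_{\mathtt{RP}}$ to an open problem in such a way that the $\f f$-ADP is strictly decreasing. There, $r=\f F(g_1,g_2)$ with $g_1,g_2\in\{\f g,\f G\}$.

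For $a\in\{\f 0,\f 1\}$, let $m_a\in A$ be the maximum of $\val{\f o(a,\f 0)}$ and $\val{\f o(a,\f 1)}$. In each coordinate, one of the four $\f g$-rules attains both $m_{\f 0}$ and $m_{\f 1}$. All four ADPs are weakly decreasing, so
\[
\val{g_1},\val{g_2}\ge\|\{\tfrac12:m_{\f 0},\ \tfrac12:m_{\f 1}\}\|.
\]
Apply (M) and (J) to both arguments of $\I_{\f F}$, and bound the $q_0$-norm from below by the mean. Together with the strict decrease of the $\f f$-ADP, this gives
\[
\val r_0\ge\tfrac14\sum_{a,b}\I_{\f F}(m_a,m_b)_0\ge\tfrac14\sum_{a,b}\val{\f F(\f o(a,b),\f o(b,a))}_0\ge1+\val r_0 .
\]
So $\val r_0=\infty$. Hence $\val{\sharp(t)}_0=\infty$ for the basic term $t=\f f(\f o(\f 0,\f 0),\f o(\f 0,\f 0))$, and the processor returns $\omega$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:compare}]
(a) Such an interpretation bounds the expected derivation height of every term $t$ by a constant multiple of the largest entry of its value. As in the proof of Thm.~\ref{thm:holder}, multilinearity implies that this entry is at most $2^{O(|t|)}$. But the innermost evaluation of $\f{sq}^m(\f s(\f s(\f 0)))$ takes at least $2^{2^m}$ steps for $m\ge1$.

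(b) The probability removal processor of \cite{KSG25} requires all ADPs to be non-probabilistic. It never applies, since every processor retains an ADP for the $\f{gen}$-rule. Of the remaining processors, only the reduction pair processor returns a complexity other than $\Pol_0$. When it returns a polynomial bound, the degree is that of the interpretations of the annotated symbols. These symbols are unary and their interpretations are multilinear, so the degree is at most $1$. Hence a proof of any polynomial bound would prove the bound $\Pol_1$. This is false for $k\ge2$ by Ex.~\ref{ex:R2}.

(c) Call a problem \emph{open} if $\PP$ contains the three canonical ADPs of $\R_3$ with the flag $\f{true}$, and $\SSS$ contains $\alpha=\f f(\f a)\to\{\frac23:\f F(\f G),\frac13:\f b\}$. The initial problem is open. We check that every applicable processor of \cite{KSG25} returns an open problem when given one.

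Probability removal does not apply. All three ADPs are usable, so their flags are kept. The dependency pairs $\f F(\f a)\to\f F(\f g)$, $\f F(\f a)\to\f G$, and $\f G\to\f F(\f a)$ lie in one strongly connected component. So one result of the dependency graph processor keeps all annotations of the three ADPs. Since $\alpha\in\Pre(\alpha)$, knowledge propagation cannot remove $\alpha$. Rule overlap instantiation retains the ADP to which it is applied, because the ADP is ground and each of its annotated subterms contains a redex.

Finally, let $\J$ be an interpretation used by the reduction pair processor, and let $x=\J(\f F(\f a))\ge0$. The rule $\f g\to\f a$ and weak monotonicity give $\J(\f F(\f g))\ge x$. The ADP $\f g\to\f c(\f F(\f a))$ gives $\J(\f G)\ge x$. To remove $\alpha$, one would need
\[
x>\tfrac23\bigl(\J(\f F(\f g))+\J(\f G)\bigr)\ge\tfrac43x,
\]
which is impossible. So every proof tree has an open, and thus unsolved, leaf.
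\end{proof}

\end{document}
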